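\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}

\begin{document}

\title{A short proof of the clique bound for graphs without long cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Extending a theorem of Kopylov, Luo determined the largest number of $s$-cliques in a 2-connected $n$-vertex graph with no cycle of length at least $k$. We give a short proof that relies on no earlier result. A contraction argument replaces the disjoint paths normally used to build a long cycle, and a single greedy deletion replaces the analysis of two cores. The versions for prescribed minimum degree and for paths follow in a few lines.
\end{abstract}

\section{Introduction}

Erd\H{o}s and Gallai~\cite{EG} found how many edges force a long cycle in a graph.

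\begin{thm}[Erd\H{o}s and Gallai~\cite{EG}]\label{eg}
For $k\ge 3$, a graph on $n$ vertices in which every cycle is shorter than $k$ has at most $\frac12(k-1)(n-1)$ edges.
\end{thm}

This bound can be improved for 2-connected graphs, where the relevant examples are the following. Let $n\ge k$ and $1\le a<k/2$. To form $H_{n,k,a}$, fix a set $A$ of $a$ vertices in a copy of $K_{k-a}$, and add $n-k+a$ new vertices, each with neighborhood $A$. A cycle through $a$ of the new vertices has length $2a$, and every other cycle uses at most $a-1$ of them. So all cycles of $H_{n,k,a}$ are shorter than $k$. The graph is 2-connected when $a\ge2$.

\medskip
{\bf Definition}. For $s\ge2$, write $N_s(G)$ for the number of $s$-vertex cliques of $G$, and put
\[
f_s(n,k,a)=N_s(H_{n,k,a})=\binom{k-a}{s}+(n-k+a)\binom{a}{s-1}.
\]

The function $f_s$ is convex in the integer $a$, because the difference
\[
f_s(n,k,a+1)-f_s(n,k,a)=(n-k+a)\binom{a}{s-2}+\binom{a+1}{s-1}-\binom{k-a-1}{s-1}
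\]
is nondecreasing in $a$. On any interval of values of $a$, it is therefore largest at an end.

Kopylov~\cite{Kop} proved the case $s=2$ of the next theorem, and Luo~\cite{Luo} proved it for all $s$. The graphs $H_{n,k,2}$ and $H_{n,k,t}$ show that the bound is attained.

\begin{thm}[Luo~\cite{Luo}]\label{main}
Suppose $n\ge k\ge5$ and $s\ge 2$, and put $t=\lfloor (k-1)/2\rfloor$. Every 2-connected graph $G$ on $n$ vertices with no cycle of length at least $k$ satisfies
\[
N_s(G)\le\max\{f_s(n,k,2),\,f_s(n,k,t)\}.
\]
\end{thm}

The proof in~\cite{Luo} follows Kopylov's method, which has two parts. The first is a lemma, quoted there without proof: if a path $P$ in a 2-connected graph has $m$ vertices, and its ends have $d_1$ and $d_2$ neighbors on $P$, then some cycle has length at least $\min\{m,d_1+d_2\}$. This goes back to work of Dirac~\cite{Dir}, P\'osa~\cite{Pos} and Bondy~\cite{Bon}. The usual arguments need two disjoint paths that are suitably placed along $P$. These come from Dirac's lemma on aligned paths (or vines), or from Menger's theorem followed by rerouting; see~\cite{KLM} and~\cite[\S10]{Lov}. The second part examines the $(t+1)$-core of an edge-maximal counterexample, that is, its largest subgraph of minimum degree at least $t+1$. One proves that the core is nonempty, proves that it is complete, bounds its order, and compares it with a second core.

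Later proofs build on the same method. Ning and Peng~\cite{NP} adapt it to graphs of prescribed minimum degree, and Ai, Lei, Ning and Shi~\cite{ALNS} reprove Theorem~\ref{main} by combining it with the Kelmans operation. The very short counting proofs in~\cite[Section~2]{NP} concern the clique bounds without a connectivity assumption, not Theorem~\ref{main}. For $s=2$ there is a different proof by Fan, Lv and Wang~\cite{FLW}, which depends on a theorem of Woodall~\cite{Woo}.

This note proves Theorem~\ref{main} from first principles and simplifies both parts. In the first part we count certain \emph{marked} edges of $P$, and ask for a cycle through the first edge of $P$. The resulting statement has a direct induction, in which a contraction loses at most one marked edge and undoing it gains at least one edge of the cycle. Neither aligned paths nor Menger's theorem are needed. In the second part we delete vertices of minimum degree \emph{until the remaining graph is complete}. With this stopping rule, all four steps about cores are replaced by one inequality, and the cliques are counted only once.

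Several ingredients are taken from earlier work. Passing to an edge-maximal graph, deleting vertices of small degree, and choosing a longest path between two subgraphs of large minimum degree are Kopylov's ideas. Statement~\eqref{del} below is also implicit in his argument (compare~\cite[Theorem~5.1]{FKL}). Counting cliques during the deletion and finishing by convexity is as in~\cite{Luo}. Closing a path into a cycle by two crossing chords is classical~\cite{Dir,Pos,Bon}. Contraction has been used for long cycle problems in other ways, for instance in~\cite{FKV}, and the aligned paths in~\cite{KLM} are also found by induction on the length of $P$.

Our proof gives two more known results as corollaries. The case $s=2$ of the first was conjectured by Woodall~\cite{Woo}. The second is obtained in~\cite{Luo} by running Kopylov's argument a second time.

\begin{cor}[Ning and Peng~\cite{NP}]\label{mindeg}
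If the graph $G$ in Theorem~\ref{main} has minimum degree at least $d\ge2$, then $d\le t$ and $N_s(G)\le\max\{f_s(n,k,d),\,f_s(n,k,t)\}$.
\end{cor}

\begin{cor}[Luo~\cite{Luo}]\label{paths}
Suppose $n\ge k\ge4$ and $s\ge2$. Every connected graph $G$ on $n$ vertices that contains no $k$-vertex path satisfies
$N_s(G)\le\max\{f_s(n,k-1,1),\,f_s(n,k-1,\lfloor k/2\rfloor-1)\}$.
\end{cor}

Section~2 contains the whole proof of Theorem~\ref{main}, and Section~3 derives the corollaries.

\section{Proof of Theorem \ref{main}}

Graphs are finite and simple, $\delta(G)$ is the minimum degree of $G$, and $P[u,v]$ is the subpath of a path $P$ between $u$ and $v$.

\medskip
{\bf Definition}. Let $P=v_1v_2\dots v_m$ be a path in $G$. An edge $v_hv_{h+1}$ of $P$ is \emph{marked} if $v_1v_{h+1}\in E(G)$ or $v_hv_m\in E(G)$. In particular, the first edge of a path is always marked.

\begin{lem}\label{marked}
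Let $P=v_1v_2\dots v_m$, $m\ge3$, be a path with $\mu$ marked edges in a graph $G$. If no inner vertex of $P$ separates $v_1$ from $v_m$ in $G$, then the edge $v_1v_2$ lies on a cycle of length at least $\mu$.
\end{lem}

\begin{proof}
We use induction on $m$. Since $v_2$ does not separate $v_1$ from $v_m$, there is a path $R$ (possibly a single edge) from $v_1$ to some $v_j$ with $j\ge3$ that has no inner vertex on $P$. Choose $R$ with $j$ as small as possible. Let $i<j$ be the largest index with $v_iv_m\in E(G)$, and put $i=1$ if there is none. Then $v_1$ has no neighbor among $v_3,\dots,v_{j-1}$, and $v_m$ has no neighbor among $v_{i+1},\dots,v_{j-1}$. So only the first and last edges of $P[v_i,v_j]$ can be marked, and
\begin{equation}\label{two}
\mbox{\em at least $\mu-2$ marked edges lie outside $P[v_i,v_j]$.}
\end{equation}

If $i\ge2$, then $P[v_1,v_i]$, the edge $v_iv_m$, $P[v_m,v_j]$ and $R$ form a cycle through $v_1v_2$. By~\eqref{two}, its length is at least $\mu$. This covers the case $j=m$, where $i=m-1$, and hence the base case $m=3$.

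Now let $i=1$, so that $3\le j<m$. Let $Z$ be the cycle $P[v_1,v_j]\cup R$, and contract $Z-v_j$ to a single vertex $z$, discarding loops and repeated edges. The path $P'=zv_j\dots v_m$ has at least three vertices and is shorter than $P$. None of its inner vertices $v_h$ separates its ends, since a $v_1,v_m$-path avoiding $v_h$ becomes a $z,v_m$-walk avoiding $v_h$. The marked edges of $P$ in $P[v_j,v_m]$ remain marked in $P'$, and $zv_j$ is marked too. By~\eqref{two} and induction, $zv_j$ lies on a cycle of length at least $\mu-1$.

The rest of this cycle gives a path $Q$ in $G$ from $v_j$ to some vertex $u$ of $Z-v_j$, with at least $\mu-2$ edges and no inner vertex on $Z$. One of the two arcs of $Z$ between $u$ and $v_j$ contains the edge $v_1v_2$. This arc has at least two edges because $j\ge3$, so together with $Q$ it forms the required cycle.
\end{proof}

Now let $G$ be as in Theorem~\ref{main}. We show that for some integer $a$ with $\delta(G)\le a\le t$,
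\begin{equation}\label{del}
\mbox{\em $n-k+a$ vertices can be deleted in turn, each having degree at most $a$ when deleted.}
\end{equation}
This suffices. Each such deletion destroys at most $\binom{a}{s-1}$ copies of $K_s$, and the remaining $k-a$ vertices span at most $\binom{k-a}{s}$ copies. Thus $N_s(G)\le f_s(n,k,a)$, and the theorem follows by convexity, since $2\le\delta(G)\le a\le t$.

Adding edges to $G$ only makes the claim harder to satisfy. So we may assume that every new edge would create a cycle of length at least $k$. Any two nonadjacent vertices are then the ends of a path with at least $k$ vertices. As $n\ge k$, the graph $G$ is not complete.

Repeatedly delete a vertex of minimum degree in the current graph, and stop as soon as the remaining graph $K$ is complete. Let $a$ be the largest degree that a vertex had when it was deleted, and let $H$ be the current graph just before such a deletion. Then $K\subseteq H$ and $\delta(H)=a\ge\delta(G)$. We claim that
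\begin{equation}\label{key}
a+\delta(X)\le k-1\qquad\mbox{for each } X\in\{H,K\}.
\end{equation}

The last vertex deleted lies in $H$ and has a non-neighbor in $K\subseteq X$. Hence a longest path $P=v_1\dots v_m$ in $G$ with $v_1\in V(H)$ and $v_m\in V(X)$ has $m\ge k$. As $P$ cannot be extended, it contains all neighbors of $v_1$ in $H$ and all neighbors of $v_m$ in $X$. So at least $a$ indices $h$ satisfy $v_1v_{h+1}\in E(G)$, and at least $\delta(X)$ indices $h$ satisfy $v_hv_m\in E(G)$. No index satisfies both, since $v_1\dots v_hv_mv_{m-1}\dots v_{h+1}v_1$ would be a cycle of length $m\ge k$. Therefore $P$ has at least $a+\delta(X)$ marked edges. Since $G$ is 2-connected, Lemma~\ref{marked} gives a cycle at least this long, which proves~\eqref{key}.

For $X=H$, inequality~\eqref{key} says that $a\le t$. For $X=K$, it says that $|V(K)|\le k-a$, so at least $n-k+a$ vertices were deleted. The first $n-k+a$ deletions give~\eqref{del}. \qed

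\section{Proof of Corollary \ref{mindeg} and Corollary \ref{paths}}

{\em Proof of Corollary \ref{mindeg}}.
Section~2 gives $N_s(G)\le f_s(n,k,a)$ for some $a$ with $d\le\delta(G)\le a\le t$. Now use convexity on the interval $[d,t]$. \qed

\medskip
\noindent{\em Proof of Corollary \ref{paths}}.
Join a new vertex $w$ to every vertex of $G$. The resulting graph is 2-connected and has no cycle of length at least $k+1$. Apply~\eqref{del} to it, with $n+1$ and $k+1$ in place of $n$ and $k$. For some $a$ with $2\le a\le\lfloor k/2\rfloor$, we can delete $n-k+a$ vertices in turn, each of degree at most $a$, leaving $k+1-a$ vertices. Before each deletion $w$ has degree at least $k+1-a>a$, so $w$ is never deleted. Each deleted vertex therefore has at most $a-1$ remaining neighbors in $G$, and $k-a$ vertices of $G$ are left at the end. It follows that
\[
N_s(G)\le\binom{k-a}{s}+(n-k+a)\binom{a-1}{s-1}=f_s(n,k-1,a-1).
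\]
Convexity on the interval $[1,\lfloor k/2\rfloor-1]$ completes the proof. \qed

\end{document}
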